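# A short proof that near-extremizers of Young's inequality on torsion-free groups are nearly point masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charalambides and Christ proved that, on a torsion-free discrete group, functions that nearly attain equality in Young's convolution inequality are close to point masses. We give a proof of about one page that uses only the AM–GM, Cauchy–Schwarz and triangle inequalities. It covers all admissible exponents and all torsion-free groups, abelian or not. It also gives explicit constants and the optimal rate.

## 1. Introduction

Let $G$ be a discrete group, written multiplicatively, with identity $e$. It is *torsion-free* if its only finite subgroup is $\{e\}$. Fix $p_1,p_2,p_3\in(1,\infty)$ with $\sum_j 1/p_j=2$. For complex functions $f_j\in\ell^{p_j}(G)$ put
$$\langle f_1*f_2,f_3\rangle=\sum_{x,y\in G}f_1(x)f_2(y)f_3(xy).$$
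Young's inequality bounds the modulus of this sum by $\prod_j\|f_j\|_{p_j}$. A triple of nonzero functions is a *$(1-\delta)$-near extremizer* if
$$|\langle f_1*f_2,f_3\rangle|\ge(1-\delta)\prod_{j=1}^3\|f_j\|_{p_j}.$$

**Theorem A** (Charalambides–Christ [2, Theorem 1.1]). *For each $\varepsilon\in(0,1]$ there is $\delta(\varepsilon)>0$, depending only on $\varepsilon$ and the exponents and tending to $0$ with $\varepsilon$, such that the following holds. If $G$ is torsion-free and $(f_1,f_2,f_3)$ is a $(1-\delta(\varepsilon))$-near extremizer, then there are $c_j\in\mathbb C$ and $z_j\in G$, with $z_3=z_1z_2$, such that*
$$\|f_j-c_j\mathbf 1_{\{z_j\}}\|_{p_j}<\varepsilon\|f_j\|_{p_j}\qquad(j=1,2,3).$$

### Previous proofs

Two routes are known to me. They are also the two cited in the recent paper of Shao and Sun [8].

1. Charalambides and Christ [2] use a Lorentz-space form of Young's inequality obtained by real interpolation, a reduction to an endpoint exponent, and Clarkson's inequalities. They combine these with Kemperman's inequality $|AB|\ge|A|+|B|-1$ in a doubling argument on dyadic level sets. The resulting rate is an unspecified power of $\delta$.

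2. The second route originates with Fournier [4]. Eisner and Tao [3, Proposition 5.4] carry it out for locally compact abelian groups, where cosets of compact open subgroups take the place of points. One analyses near equality in Hölder's inequality to replace the functions by multiples of indicator functions, and then solves a combinatorial problem about sets. Shao [7, Proposition 4.5] gives a quantitative version for $G=\mathbb Z$. It finishes with an almost-all Balog–Szemerédi–Gowers theorem and Kneser's theorem, and gives the rate $O(\delta^{1/8})$ in (1) below.

### What is new

The contribution of this note is the proof in Section 2. It does not pass from functions to sets, so it needs no level sets, exceptional sets or sumset theorems. It also uses no interpolation or compactness. It proves the following stronger statement. Put
$$\theta_j=1-\frac1{p_j},\qquad \theta=\min_j\theta_j>0,$$
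so that $\theta_1+\theta_2+\theta_3=1$.

**Theorem 1.** *Let $G$ be torsion-free, let $0\le\delta\le\theta/400$, and let $(f_1,f_2,f_3)$ be a $(1-\delta)$-near extremizer. Then there are $z_1,z_2\in G$ such that, with $z_3=z_1z_2$,*
$$\sum_{x\ne z_j}|f_j(x)|^{p_j}\le\frac{16\,\delta}{\theta}\,\|f_j\|_{p_j}^{p_j}\qquad(j=1,2,3).\tag{1}$$

Theorem A follows by taking $c_j=f_j(z_j)$ and $\delta(\varepsilon)=\theta\,\varepsilon^{\max_j p_j}/400$. The linear rate in (1) is optimal, as shown in Section 3.

Some ingredients are known, although all are proved below. The factorization in Step 1 comes from the textbook proof of Young's inequality. AM–GM inequalities with a square remainder, like (4), appear in work of Aldaz [1] and of Kittaneh and Manasrah [6]. The idea that a gap in the sizes of overlaps of translates produces a subgroup goes back, for sets, to Freiman [5] and Fournier [4]. The simplification comes from inequality (3), which produces such a gap directly for an $\ell^2$ function.

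## 2. The proof

We write $\|\cdot\|$ for the $\ell^2$ norm, and $\|w\|_E$ for the $\ell^2$ norm of the restriction of $w$ to $E$. Products such as $wd$ are pointwise, and $w(\cdot\,g)$ is the function $x\mapsto w(xg)$.

**Lemma 2.** *Let $G$ be torsion-free, let $w\ge0$ be a unit vector in $\ell^2(G)$, and put $d(g)=\|w-w(\cdot\,g)\|$. If $\|wd\|\le 1/5$, then $d(g)>1$ for every $g\ne e$.*

*Proof.* Expanding the square gives $\sum_x w(x)w(xg)=1-\frac12d(g)^2$. A change of variable and the triangle inequality give
$$d(x^{-1}y)=\|w(\cdot\,x)-w(\cdot\,y)\|\le d(x)+d(y).\tag{2}$$
In particular $d(g)\le d(x)+d(xg)$. Multiply this by $w(x)w(xg)$, sum over $x$, and apply Cauchy–Schwarz to each of the two sums on the right:
$$d(g)\Big(1-\tfrac12d(g)^2\Big)\le 2\|wd\|\le\tfrac25.\tag{3}$$
On $[\frac12,1]$ the function $t(1-\frac12t^2)$ is concave, and its endpoint values $\frac7{16}$ and $\frac12$ both exceed $\frac25$. So $d$ takes no value in $[\frac12,1]$. By (2), the set
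$$H=\{g:d(g)<\tfrac12\}=\{g:d(g)\le1\}$$
is therefore a subgroup.

To see that $H$ is finite, choose a finite set $F$ with $\|w\|_{G\setminus F}<\frac14$. If $g\notin F^{-1}F$, then $x$ and $xg$ never both lie in $F$. Hence $\sum_xw(x)w(xg)\le2\|w\|_{G\setminus F}<\frac12$, which means $d(g)>1$. Thus $H\subseteq F^{-1}F$. Since $G$ is torsion-free, $H=\{e\}$. ∎

**Proof of Theorem 1.** Normalize $\|f_j\|_{p_j}=1$, and put $\eta=\sqrt{\delta/\theta}\le\frac1{20}$. The functions
$$u=|f_1|^{p_1/2},\qquad v=|f_2|^{p_2/2},\qquad w=|f_3|^{p_3/2}$$
are unit vectors in $\ell^2(G)$.

*Step 1: AM–GM.* The functions
$$A(x,y)=v(y)w(xy),\qquad B(x,y)=u(x)w(xy),\qquad C(x,y)=u(x)v(y)$$
are unit vectors in $\ell^2(G\times G)$. Apply the weighted AM–GM inequality to $AC,\ A^2,\ B^2,\ C^2$ with weights $2\theta,\ \theta_1-\theta,\ \theta_2,\ \theta_3-\theta$. This gives
$$|f_1(x)f_2(y)f_3(xy)|=A^{2\theta_1}B^{2\theta_2}C^{2\theta_3}\le\theta_1A^2+\theta_2B^2+\theta_3C^2-\theta(A-C)^2.\tag{4}$$
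Summing over $x,y$ yields $1-\delta\le1-\theta\|A-C\|^2$, so $\|A-C\|\le\eta$. In the same way $\|B-C\|\le\eta$. Written out, these two bounds are
$$\sum_y v(y)^2\,\|u-w(\cdot\,y)\|^2\le\eta^2,\qquad \sum_x u(x)^2\,\|v-w(x\,\cdot)\|^2\le\eta^2.\tag{5}$$

*Step 2: Translation.* The sums in (5) are averages, so there are $z_1,z_2\in G$ with $\|u-w(\cdot\,z_2)\|\le\eta$ and $\|v-w(z_1\,\cdot)\|\le\eta$. Replace $u(x),\ v(y),\ w(z)$ by $u(z_1x),\ v(yz_2),\ w(z_1zz_2)$. This only reindexes the sums in (5), so we may assume that $z_1=z_2=e$. Then
$$\|u-w\|\le\eta,\qquad\|v-w\|\le\eta.\tag{6}$$

*Step 3: Conclusion.* Let $d$ be as in Lemma 2. By (6), $d(y)\le\eta+\|u-w(\cdot\,y)\|$, so (5) gives $\|vd\|\le2\eta$. Since $d\le2$,
$$\|wd\|\le\|vd\|+2\|w-v\|\le4\eta\le\tfrac15.$$
By Lemma 2, $d>1$ on $G\setminus\{e\}$. Hence
$$\|v\|_{G\setminus\{e\}}\le\|vd\|\le2\eta.$$
By (6), $\|w\|_{G\setminus\{e\}}\le3\eta$ and $\|u\|_{G\setminus\{e\}}\le4\eta$. Squaring these three bounds gives (1). ∎

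This completes the proof of Theorem 1, and with it Theorem A.

## 3. Complements

Nothing in this section is needed for the proof above.

### The quantitative form

If $\delta>\theta/400$, then $400\delta/\theta>1$. So for every $\delta\ge0$, each $(1-\delta)$-near extremizer on a torsion-free group satisfies
$$1-\Big(\frac{\|f_j\|_\infty}{\|f_j\|_{p_j}}\Big)^{p_j}\le\frac{400\,\delta}{\theta}\qquad(j=1,2,3).\tag{7}$$

Theorem 1.2 of [2] asserts the following inequality for some continuous nondecreasing $\Lambda:(0,1]\to(0,1]$ with $\Lambda(t)\le1-c(1-t)^\gamma$ near $t=1$. The constants $c,\gamma>0$ are not specified there. We obtain $\gamma=1$.

**Corollary 3.** *Let $G$ be torsion-free, let $q$ be the exponent conjugate to $p_3$, and put $\Lambda(t)=1-\frac{\theta}{800}(1-t)$. For nonzero $f_i\in\ell^{p_i}(G)$, $i=1,2$, put $t_i=\|f_i\|_\infty/\|f_i\|_{p_i}$. Then*
$$\|f_1*f_2\|_q\le\Lambda(t_1)\Lambda(t_2)\,\|f_1\|_{p_1}\|f_2\|_{p_2}.$$

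*Proof.* Define $\delta\in[0,1]$ by $\|f_1*f_2\|_q=(1-\delta)\|f_1\|_{p_1}\|f_2\|_{p_2}$. By duality, some $f_3$ makes $(f_1,f_2,f_3)$ a $(1-\delta)$-near extremizer. By (7),
$$1-t_i\le1-t_i^{p_i}\le400\,\delta/\theta,$$
so $\Lambda(t_i)\ge1-\delta/2$. Therefore $\Lambda(t_1)\Lambda(t_2)\ge1-\delta$. ∎

The Hausdorff–Young result [2, Theorem 1.3] is deduced from this inequality in [2, Section 6], so Corollary 3 can serve as the input there.

### Sharpness

Let $G$ be any nontrivial torsion-free group, and fix $g\ne e$.

*The rate.* For $0<s\le\frac12$ take
$$f_1=(1-s)^{1/p_1}\mathbf 1_{\{e\}}+s^{1/p_1}\mathbf 1_{\{g\}},\qquad f_2=f_3=\mathbf 1_{\{e\}}.$$
This is a $(1-\delta)$-near extremizer with $\delta=1-(1-s)^{1/p_1}\le s$. For $j=1$, the left side of (1) is at least $s$ for every choice of $z_1$. So the right side of (1) cannot be replaced by $o(\delta)$.

In the same example $\|f_1*f_2\|_q\ge\|f_1\|_\infty$. Any admissible $\Lambda$ therefore satisfies $\Lambda(t)\ge t$ near $t=1$, and $\gamma=1$ is best possible.

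*The dependence on the exponents.* Take the triple
$$(\mathbf 1_{\{e\}},\mathbf 1_{\{e,g\}},\mathbf 1_{\{e,g\}}),\qquad(\mathbf 1_{\{e,g\}},\mathbf 1_{\{e\}},\mathbf 1_{\{e,g\}}),\qquad\text{or}\qquad(\mathbf 1_{\{e,g\}},\mathbf 1_{\{e,g^{-1}\}},\mathbf 1_{\{e\}}),$$
according as $\theta$ equals $\theta_1$, $\theta_2$ or $\theta_3$. The trilinear form equals $2$ and the product of the norms is $2^{1+\theta}$, so we may take $\delta=1-2^{-\theta}<\theta$. For two of the indices the left side of (7) equals $\frac12$. Thus, for every triple of exponents, the constant $400/\theta$ in (7) is optimal up to an absolute factor.

### Groups with torsion

Torsion-freeness was used only in the last sentence of the proof of Lemma 2. Without it, the same argument describes the moduli of near-extremizers. We make no claim here about their phases.

**Proposition 4.** *Let $G$ be any discrete group, and keep the other hypotheses of Theorem 1. Let $u,v,w,\eta$ be as at the start of its proof. Then there are a finite subgroup $H$, points $z_1,z_2\in G$ and a constant $c\ge0$ such that $u,v,w$ lie within $\ell^2$ distance $11\eta$ of $c\mathbf 1_{z_1H}$, $c\mathbf 1_{Hz_2}$, $c\mathbf 1_{z_1Hz_2}$ respectively.*

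*Proof.* Translate as in Step 2. As in Step 3, $\sigma:=\|wd\|\le4\eta\le\frac15$. The proof of Lemma 2 gives a finite subgroup $H$ with $d<\frac12$ on $H$ and $d>1$ off $H$. Hence $\|w\|_{G\setminus H}\le\sigma$, and (3) gives $d\le\frac{16}7\sigma$ on $H$.

The average $|H|^{-1}\sum_{h\in H}w(\cdot\,h)$ is therefore within $\frac{16}7\sigma$ of $w$, and it equals a constant $c$ on $H$. So
$$\|w-c\mathbf 1_H\|^2\le\big(\tfrac{16}7\sigma\big)^2+\sigma^2\le(10\eta)^2.$$
Now apply (6) and undo the translation. ∎
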